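# A Short Proof of the Long-Run Optimality of Confounding Promotion Policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the model of Gur, Macnamara, Morgenstern, and Saban, in which a platform uses promotions and an initial signal to influence the prices of a myopic Bayesian seller. Their main theorem states that the optimal long-run average consumer surplus is the concavification of the surplus attainable by *confounding* policies, which prevent the seller from learning, and that this value can be attained at every horizon. We give a short, self-contained proof under weaker regularity assumptions. Every platform strategy determines a point in one fixed compact convex subset of $\mathbb R^3$, with coordinates that record belief, surplus, and learning. Over $T$ periods the learning coordinate is at most $1/T$. The face on which it vanishes yields both the upper bound and an optimal strategy.

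## 1 Introduction

A platform that cares about consumers can reward a seller for a low price by displaying his product prominently. The strength of this incentive depends on how much extra demand the seller expects from a promotion. The platform may know this quantity when the seller does not, and can then choose what to disclose. Its advantage is fragile, however, since the seller can infer the value of promotion from his own sales.

Gur, Macnamara, Morgenstern, and Saban (2023), henceforth GMMS, resolve this tension for a seller who prices myopically. Their Theorem 1 shows that, in the long run, the platform cannot improve on sending one signal and then keeping sales uninformative forever. The difficult part is to rule out a gain from the many history-dependent policies under which the seller learns slowly or intermittently. In this paper we show that one martingale inequality and one compactness argument suffice.

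### 1.1 Main Contributions

Our contribution is a simpler proof of the full theorem, including exact attainment at finite horizons. It rests on two observations.

**A Single Measure of Learning.** A sale teaches the seller nothing in two cases: his belief $\mu$ is $0$ or $1$, or the sale probabilities $q_H$ and $q_L$ in the two states are equal. Together these cases form the zero set of the continuous function
$$g=\mu(1-\mu)(q_H-q_L).$$
This function is the covariance between the state and the sale. Its expected squares therefore sum to at most one over any horizon, under any policy.

**A Single Convex Set.** We take the convex hull of the one-period triples (belief, surplus, $g^2$). Time averages under arbitrary strategies lie in this set and approach the face whose third coordinate is zero. Points of that face are mixtures of confounding outcomes, and an initial signal implements the best such mixture.

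### 1.2 Related Literature

The closest work is GMMS, which contains the only earlier proof that we know of. The model, the theorem, the single-price policies, and the static constraints used below are theirs. We follow the numbering of their arXiv version. Their proof has four main components:

1. A reduction to belief-based, single-price policies, using backward induction (their Lemma 1 and Proposition 1).
2. A stability analysis of a relaxed confounding program, using hemicontinuity of its feasible set (their Lemma 2).
3. Exponential convergence of beliefs along a sequence of stopping times, building on Harrison, Keskin, and Zeevi (2012) (their Lemma 3).
4. Bounds on the value functions near degenerate beliefs (their Lemma 4).

Our proof needs none of these components.

The tools we use instead are classical. Splitting a prior by a signal, and bounding an informed player's advantage by the variation of the belief martingale, are due to Aumann and Maschler (1995). See Neyman (2013) for an account of the variation bound, and Kamenica and Gentzkow (2011) for splitting in persuasion. Le Treust and Tomala (2019) bound a time-average payoff by a splitting problem with an information constraint. Treating such a constraint as an extra coordinate appears there and in Doval and Skreta (2024). Passing to limits of time averages is standard in average-reward control (e.g., Borkar 1988). What we add is the choice of coordinates that lets these tools settle the platform's problem directly.

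## 2 Model

We restate the model of GMMS and then comment on the assumptions.

**The Dynamic Game.** The fraction of impatient consumers is $\phi\in\{\phi_L,\phi_H\}$, where $0<\phi_L<\phi_H<1$ and $\mathbb P(\phi=\phi_H)=\mu_0$. The platform publicly commits to a signaling mechanism $\sigma$ and a promotion policy $\alpha$. It then learns $\phi$, and the seller receives a signal $s\sim\sigma(\phi)$.

In each period $t=1,\dots,T$, the seller knows the history $h_t=(s,p_1,y_1,\dots,p_{t-1},y_{t-1})$. He posts a price $p_t$ in a compact interval $\mathcal P$ containing $0$, and is promoted with probability $\alpha_t(p_t,\phi,h_t)$. A consumer arrives, who is independently impatient with probability $\phi$. The seller observes only the sale indicator $y_t\in\{0,1\}$, and earns $p_ty_t$.

**Demand and Payoffs.** At price $p$, the outcomes are as follows.

| Consumer | Sale probability | Expected consumer surplus |
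|---|---|---|
| Patient | $\bar\rho_c(p)$ | $\bar W_c(p)$ |
| Impatient, seller promoted | $\bar\rho_0(p)$ | $\bar W_0(p)$ |
| Impatient, seller not promoted | $0$ | $\bar W_{\rm out}$ |

**Assumption 1 (Regularity).** *The functions $\bar\rho_c,\bar\rho_0,\bar W_c,\bar W_0$ are continuous, $\bar\rho_c\le\bar\rho_0$, and $p\bar\rho_c(p)$ has a unique maximizer $p^*$ on $\mathcal P$.*

Note that $p^*\ge0$, since a negative price earns no more than the price $0$.

**Beliefs and Pricing.** The seller's belief is $\mu_t=\mathbb P(\phi=\phi_H\mid h_t)$, for $t=1,\dots,T+1$. He is *myopic*: he maximizes current expected revenue and breaks ties in favor of current expected consumer surplus. Any remaining ties may be broken arbitrarily. We write $W_T^{\alpha,\sigma}(\mu_0)$ for the resulting expected total consumer surplus.

### 2.1 Discussion of Model Assumptions

**Regularity.** Assumptions 1 and 2 of GMMS imply our Assumption 1. They also impose monotonicity, Lipschitz continuity, and strictly concave revenues, which we do not need.

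**Admissible Strategies.** As is implicit in GMMS, we consider measurable strategies under which the myopic price exists. Promotion policies may depend on the whole history and need not be continuous in the price.

## 3 Preliminary Analysis

We first describe a single period. We then state two lemmas that connect this description with the dynamic game. All proofs are in Appendix A.

### 3.1 One-Period Configurations

A *configuration* is a vector $x=(\mu,p,a_L,a_H)\in[0,1]\times\mathcal P\times[0,1]^2$. It lists a belief, a price, and the probability of promotion in each state. In state $i\in\{L,H\}$, the sale probability and the expected surplus are
$$q_i(x)=\phi_ia_i\bar\rho_0(p)+(1-\phi_i)\bar\rho_c(p),$$
$$w_i(x)=\phi_i\big[a_i\bar W_0(p)+(1-a_i)\bar W_{\rm out}\big]+(1-\phi_i)\bar W_c(p).$$
Expected revenue, expected surplus, and our measure of learning are the continuous functions
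$$r=p\,[\mu q_H+(1-\mu)q_L],\qquad w=\mu w_H+(1-\mu)w_L,\qquad g=\mu(1-\mu)(q_H-q_L).$$

The seller's *fallback* is $f_\mu=(\mu,p^*,0,0)$, in which he posts $p^*$ and is not promoted. Its surplus $w(f_\mu)$ is affine in $\mu$. Define the compact sets
$$K=\{x=(\mu,p,a_L,a_H):\ r(x)\ge r(f_\mu)\},\qquad K_0=\{x\in K:\ g(x)=0\}.$$
Since $p^*\ge0$, every configuration with price $p^*$ belongs to $K$. In particular, $f_0,f_1\in K_0$.

The set $K_0$ contains a configuration at every belief, as in Proposition 3 of GMMS. Indeed, since $\bar\rho_c\le\bar\rho_0$, there is $\hat a\in[0,1]$ with $\phi_H\hat a\,\bar\rho_0(p^*)=(\phi_H-\phi_L)\bar\rho_c(p^*)$. The configuration $c_\mu=(\mu,p^*,0,\hat a)$ then has $q_H=q_L$, so $c_\mu\in K_0$.

### 3.2 Learning and Implementation

Any platform strategy generates the random configurations
$$x_t=\big(\mu_t,\ p_t,\ \alpha_t(p_t,\phi_L,h_t),\ \alpha_t(p_t,\phi_H,h_t)\big),\qquad t=1,\dots,T.$$

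**Lemma 1 (Bounded Learning).** *For every prior, horizon, and platform strategy, we have $x_t\in K$ almost surely, $\mathbb E\mu_t=\mu_0$, and $W_T^{\alpha,\sigma}(\mu_0)=\sum_{t=1}^T\mathbb E\,w(x_t)$. Moreover,*
$$\sum_{t=1}^T\mathbb E\,g(x_t)^2\ \le\ \mathbb E(\mu_{T+1}-\mu_1)^2\ \le\ 1.\tag{1}$$

The key idea is that $g(x_t)$ is the conditional covariance between the sale and the next belief. It can be large only if the belief moves.

In the other direction, given $x=(\mu,p,a_L,a_H)$, let $\alpha^x$ be the following policy. In every period, it promotes the price $p$ with probability $a_i$ in state $\phi_i$, and it promotes no other price.

**Lemma 2 (Implementation).** *Let $x=(\mu,p,a_L,a_H)\in K_0$ satisfy*
$$p=p^*\quad\text{or}\quad w(x)>w(f_\mu).\tag{2}$$
*Under $\alpha^x$, a seller who starts with belief $\mu$ always posts $p$ and keeps the belief $\mu$. The expected surplus is $w(x)$ in every period.*

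Condition (2) ensures that a seller who is indifferent between $p$ and his fallback chooses $p$.

## 4 Confounding Promotions: Long-Run Average Optimality

**Definition 1 (Confounding Promotion Policies).** A policy that depends on the history only through the seller's belief is *confounding at $\mu$* if, starting from $\mu_1=\mu$, we have $\mu_t=\mu$ almost surely for all $t\le T+1$. Let $W^C(\mu)$ be the supremum of the expected average surplus over such policies, starting from $\mu_1=\mu$.

Lemma 2, applied to $c_\mu$, shows that such policies exist. GMMS write the supremum as a maximum, but we do not need to assume that it is attained. The *concavification* of $W^C$ is
$$\operatorname{co}(W^C)(\mu_0)=\sup\Big\{\sum_j\lambda_jW^C(\nu_j):\ \sum_j\lambda_j\nu_j=\mu_0\Big\},$$
where the supremum is over finitely many beliefs $\nu_j$ and probability weights $\lambda_j$. The proof below shows that this quantity does not depend on the horizon used in Definition 1.

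**Theorem 1 (Long-Run Average Optimal Consumer Surplus; GMMS).** *Under Assumption 1, for every $\mu_0\in[0,1]$,*
$$\lim_{T\to\infty}\ \sup_{\alpha,\sigma}\ \frac1T\,W_T^{\alpha,\sigma}(\mu_0)=\operatorname{co}(W^C)(\mu_0).$$
*Moreover, there are a mechanism $\sigma$ with at most two signals and a policy $\alpha$, confounding at every belief, such that $\frac1TW_T^{\alpha,\sigma}(\mu_0)=\operatorname{co}(W^C)(\mu_0)$ for every $T\ge1$.*

The proof takes place in the set
$$\mathcal C=\operatorname{conv}\big\{(\mu,\ w(x),\ g(x)^2):\ x=(\mu,p,a_L,a_H)\in K\big\}\subset\mathbb R^3.$$
Let $v$ be the largest $z$ with $(\mu_0,z,0)\in\mathcal C$. By Lemma 1, every strategy gives a point of $\mathcal C$ whose third coordinate is at most $1/T$. Compactness then bounds the long-run surplus by $v$. The point $(\mu_0,v,0)$ is itself a mixture of configurations in $K_0$. The platform attains $v$ by drawing one of them with its signal and repeating it forever.

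By its definition, $v$ is also the concavification at $\mu_0$ of the static value $\max\{w(x):x\in K_0\text{ has belief }\mu\}$. This is the program in §4.3 of GMMS, with the confounding constraint dropped at $\mu\in\{0,1\}$, as they prescribe. The theorem therefore holds for both of their descriptions of $W^C$.

## 5 Concluding Remarks

**Summary.** The optimality of confounding follows from two facts: total learning is bounded, and the one-period possibilities form a compact set. The factor $\mu(1-\mu)$ in $g$ matters for both. It makes the squared sales gap summable, and it places the degenerate beliefs, where $W^C$ may jump, in the same closed set as all other uninformative configurations.

**Scope of the Argument.** The upper bound uses myopic pricing only through the condition $x_t\in K$. It therefore holds for any pricing rule whose posted prices always earn at least the fallback revenue. It also holds if the seller observes past promotion decisions, because the proof of Lemma 1 applies unchanged to the larger histories.

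**Future Research Directions.** The compactness step gives no rate of convergence. It would be interesting to determine the sharp rate under the stronger assumptions of GMMS.

## Appendix A: Proofs

We use two textbook facts about convexity. The convex hull of a compact subset of $\mathbb R^n$ is compact (Rockafellar 1970, Theorem 17.2). A compact convex set contains the mean of any random vector taking values in it, by the separating hyperplane theorem.

### A.1 Proof of Lemma 1

Let $\theta=\mathbf 1\{\phi=\phi_H\}$. Let $\mathcal F_t$ be generated by $(h_t,p_t)$ for $t\le T$, and let $\mathcal F_{T+1}$ be generated by $h_{T+1}$. Given $h_t$, the seller's own price carries no information about $\phi$, so $\mu_t=\mathbb E[\theta\mid\mathcal F_t]$. Thus $(\mu_t)$ is a martingale in $[0,1]$ with mean $\mu_0$.

Given $\mathcal F_t$ and $\phi=\phi_i$, the sale probability is $q_i(x_t)$ and the expected surplus is $w_i(x_t)$. This gives the formula for $W_T^{\alpha,\sigma}$. The myopic price earns at least as much as $p^*$, and $p^*$ earns at least $r(f_{\mu_t})$ however it is promoted. Hence $x_t\in K$.

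Conditioning on the state, and then using that $y_t$ is $\mathcal F_{t+1}$-measurable, we obtain
$$g(x_t)=\mathbb E\big[(\theta-\mu_t)\,y_t\mid\mathcal F_t\big]=\mathbb E\big[(\mu_{t+1}-\mu_t)\,y_t\mid\mathcal F_t\big].$$
Since $y_t\in\{0,1\}$, Jensen's inequality gives $\mathbb E\,g(x_t)^2\le\mathbb E(\mu_{t+1}-\mu_t)^2$. Martingale increments are orthogonal, so summing over $t$ yields (1). ∎

### A.2 Proof of Lemma 2

Suppose the current belief is $\mu$. A price $p'\ne p$ is never promoted, so it earns
$$\big[1-\mu\phi_H-(1-\mu)\phi_L\big]\,p'\bar\rho_c(p')\ \le\ r(f_\mu)\ \le\ r(x).$$
The first inequality is strict unless $p'=p^*$. Thus $p$ is myopically optimal, and the only price that can tie with it is $p^*$. If $p\ne p^*$, then (2) breaks any such tie in favor of $p$. The seller therefore posts $p$, and the expected surplus is $w(x)$.

Since $g(x)=0$, either $\mu\in\{0,1\}$ or $q_H(x)=q_L(x)$. In both cases Bayes' rule leaves the belief at $\mu$, and the argument repeats in the next period. ∎

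### A.3 Proof of Theorem 1

The set $\mathcal C$ is compact, being the convex hull of a continuous image of $K$. It contains $(\mu_0,w(c_{\mu_0}),0)$, so
$$v=\max\{z:\ (\mu_0,z,0)\in\mathcal C\}$$
is well defined.

**Step 1 (Upper bound).** By Lemma 1, every strategy satisfies
$$\Big(\mu_0,\ \frac1TW_T^{\alpha,\sigma}(\mu_0),\ \frac1T\sum_{t=1}^T\mathbb E\,g(x_t)^2\Big)=\frac1T\sum_{t=1}^T\mathbb E\big(\mu_t,\ w(x_t),\ g(x_t)^2\big)\ \in\ \mathcal C,\tag{3}$$
and the third coordinate is at most $1/T$. For each $T$, choose a strategy whose average surplus is within $1/T$ of the supremum. The corresponding points (3) lie in the compact set $\mathcal C$. Each of their limit points has the form $(\mu_0,z,0)\in\mathcal C$, so $z\le v$. Therefore
$$\limsup_{T\to\infty}\ \sup_{\alpha,\sigma}\ \frac1TW_T^{\alpha,\sigma}(\mu_0)\le v.$$

**Step 2 (Attainment).** Write $(\mu_0,v,0)$ as a convex combination, with positive weights $\lambda_j$, of points generated by configurations $x^j\in K$ with beliefs $\nu_j$. Since $g^2\ge0$, every $x^j$ lies in $K_0$, and
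$$\sum_j\lambda_j\nu_j=\mu_0,\qquad\sum_j\lambda_jw(x^j)=v.\tag{4}$$

We may assume that every $x^j$ satisfies (2). If some $x^j$ does not, then $w(x^j)\le w(f_{\nu_j})=\nu_jw(f_1)+(1-\nu_j)w(f_0)$. Replace it by $f_1$ and $f_0$, which lie in $K_0$ and satisfy (2), with weights $\lambda_j\nu_j$ and $\lambda_j(1-\nu_j)$. This preserves the mean belief and does not lower the surplus, so (4) still holds by the maximality of $v$.

We may also assume that there are at most two configurations, with distinct beliefs. With the $x^j$ fixed, the weights solve a linear program whose two equality constraints are $\sum_j\lambda_j(1,\nu_j)=(1,\mu_0)$. In a basic optimal solution, the vectors $(1,\nu_j)$ with positive weight are linearly independent.

If one configuration remains, send a constant signal. Otherwise $0<\mu_0<1$, and we send signal $j$ with probability $\lambda_j\nu_j/\mu_0$ in state $\phi_H$ and $\lambda_j(1-\nu_j)/(1-\mu_0)$ in state $\phi_L$. In both cases, signal $j$ has probability $\lambda_j$ and induces the posterior $\nu_j$.

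Let the platform use $\alpha^{x^j}$ at belief $\nu_j$, and $\alpha^{c_\mu}$ at every other belief $\mu$. By Lemma 2, this policy is confounding at every belief. By (4), its expected surplus is $v$ in every period. Together with Step 1, this proves both assertions of the theorem with $v$ in place of $\operatorname{co}(W^C)(\mu_0)$.

**Step 3 (Identification of the value).** Fix any horizon in Definition 1. Lemma 2 gives $W^C(\nu_j)\ge w(x^j)$, so (4) implies $\operatorname{co}(W^C)(\mu_0)\ge v$.

Conversely, take a policy that is confounding at $\mu$, with prior $\mu$ and a constant signal. Then $\mu_{T+1}=\mu_1$, so by (1) the third coordinate in (3) is zero. Since $\mathcal C$ is closed, $(\mu,W^C(\mu),0)\in\mathcal C$ for every $\mu$. Since $\mathcal C$ is convex, every mixture of these points with mean belief $\mu_0$ lies in $\mathcal C$, and so has second coordinate at most $v$. Hence $\operatorname{co}(W^C)(\mu_0)=v$. ∎
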